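\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Elliptic operators with a BMO anti-symmetric part]{A short proof of the
boundary estimates for elliptic operators with a BMO anti-symmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an elliptic operator in divergence form on a bounded NTA domain, with
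anti-symmetric part in $BMO$. Li and Pipher proved that solutions are H\"older
continuous at the boundary, that the Dirichlet problem is well posed for
continuous data and for data in $L^p$ of elliptic measure, and that the square
function and the non-tangential maximal function have comparable $L^p$ norms. We
give a short self-contained proof of all four statements. It uses no Moser
iteration, singular Green's function, boundary Harnack principle or sawtooth
domains.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns operators $L=-\divg A\nabla$ with $A=a+b$, where $a$ is
symmetric, bounded and elliptic, and the anti-symmetric matrix $b$ is only
assumed to lie in $BMO$. The model is the Laplacian perturbed by a
divergence-free drift, whose stream matrix plays the role of $b$.

For bounded coefficients the boundary theory is classical. Regular points were
studied in \cite{LSW,GW}, elliptic measure and non-tangential limits in
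\cite{CFMS,JK}, and square functions in \cite{DJK}. For $b\in BMO$, Seregin,
Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} obtained the interior
estimates. Li and Pipher \cite{LP} then treated the boundary of a
non-tangentially accessible (NTA) domain. Their main result has four parts,
which we prove as follows:
\begin{enumerate}
\item H\"older continuity at the boundary (Theorem \ref{holder});
\item unique solvability of the continuous Dirichlet problem, and hence the
existence of elliptic measure $\omega$ (Theorem \ref{cont});
\item unique solvability for data in $L^p(d\omega)$, $1<p\le\infty$
(Theorem \ref{Lp});
\item equivalence of the square function and the non-tangential maximal function
in $L^p(d\mu)$, for $0<p<\infty$ and $\mu\in A_\infty(\omega)$
(Theorem \ref{SN}).
\end{enumerate}
Later work on these operators includes \cite{HLMP,PPU}.

The proof in \cite{LP} runs several Moser iterations, in the interior and again
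at the boundary. It continues with the Green's function, the comparison
principle and the H\"older continuity of the kernel function. Part (4) requires
higher integrability of the gradient and approximation of both the domain and
the coefficients, after which the argument of \cite{DJK} is invoked. The recent
theory of Mayboroda and Pacati \cite{MP} for form-bounded drifts also passes
through weak Harnack inequalities and the Green's function. Newer proofs of the
upper bound for the square function, for other classes of operators, are in
\cite{MZ,AHMT}. Like \cite{DJK}, they work with sawtooth regions.

We make three simplifications. First, all local estimates come from one energy
inequality and one logarithmic test function. The energy inequality is
integrated by the level-set lemma of Hartman and Stampacchia \cite{HS}; Tilli
\cite{T} earlier gave an iteration-free proof of De Giorgi's theorem. The
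logarithm is used as in Moser's first paper \cite{Mo}. Harnack's inequality and
Carleson's estimate then form a single lemma, proved by the maximal point
argument of Landis and Krylov--Safonov (see \cite{KS,Di}).

Second, we never let the averaged Green's function of \cite{GW} shrink to a
point. Averaging over a Whitney ball already gives the estimates of
\cite{CFMS,JK} that are needed, by their method. Uniqueness in (3) needs only
the maximum principle.

Third, the good-$\lambda$ inequalities of \cite{BG,DJK} are obtained by comparing
$u^2$ with a potential and with the elliptic measure of the bad set. This is the
main departure from the earlier proofs. The idea of replacing a sawtooth by a
level set of a Poisson integral goes back, for harmonic functions, to Gundy and
Stein \cite{GS}. Our comparisons are analytic counterparts of stopping-time
arguments for martingales.

Beyond textbook real analysis, we quote only the three facts about $BMO$ listed
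in Section \ref{pre}. No regularity theory is assumed. The results of \cite{LP}
on the Green's function with a point pole are bypassed, not reproved, and we do
not revisit the absolute continuity criteria which \cite{LP} carries over from
earlier papers.

Section \ref{pre} fixes definitions. Section \ref{int} contains the interior
estimates, and Section \ref{bd} proves (1) and (2). Sections \ref{green} and
\ref{meas} treat averaged Green's functions and elliptic measure. Sections
\ref{dir} and \ref{sq} prove (3) and (4).

\section{Preliminaries}\label{pre}

Throughout, $\Omega\subset\Rn$, $n\ge3$, is a bounded NTA domain. For
$Y\in\Omega$ and $Q\in\bdy$ put
\[
\delta(Y)=\dist(Y,\bdy),\qquad B_Y=B(Y,\delta(Y)/4),\qquad
\Delta(Q,r)=B(Q,r)\cap\bdy .
\]

\begin{defn}[NTA domain]
There is $M>1$ with the following properties.

(i) If $Q\in\bdy$ and $0<r\le2\diam\Omega$, then $\Omega$ and its complement
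each contain a point of $B(Q,r)$ at distance more than $r/M$ from $\bdy$. The
point in $\Omega$ is denoted by $A_r(Q)$.

(ii) Any $Y,Y'\in\Omega$ are joined by a chain $Y=Y_0,\dots,Y_N=Y'$ with
$|Y_{i+1}-Y_i|\le\delta(Y_i)/8$ and
$N\le M\log\big(2+|Y-Y'|/\min(\delta(Y),\delta(Y'))\big)$.
\end{defn}

The usual definition takes this form after subdividing the Harnack balls and
enlarging $M$. By (i), $|B(Q,r)\setminus\Omega|\ge cr^n$ for all $Q\in\bdy$ and
$r>0$.

We assume $a\xi\cdot\xi\ge\lambda|\xi|^2$ and
$\|a\|_\infty+\|b\|_{BMO(\Omega)}\le\Lambda$. The adjoint $L^*$ satisfies the
same hypotheses. Constants $c,C>0$ depend on $n,\lambda,\Lambda,M$ and on the
fixed parameters of each statement. Suprema and infima of Sobolev functions are
essential ones.

\begin{defn}
A point $Y\in\Omega$ is \emph{adapted} to $B(P,r)$, or to $\Delta(P,r)$, if
$|Y-P|\le\kappa r$ and $r/\kappa\le\delta(Y)\le\kappa r$.
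\end{defn}

Estimates for adapted points hold for every $\kappa\ge1$, with constants
depending on $\kappa$. In each application $\kappa$ is itself a constant.

We use the following facts.
\begin{itemize}
\item $b$ extends to an anti-symmetric matrix on $\Rn$ with
$\|b\|_{BMO(\Rn)}\le C$ \cite{J}. We extend $a$ by $\lambda I$.
\item $\fint_B|b-\fint_Bb|^{4n}\le C\|b\|_{BMO}^{4n}$ for every ball $B$
\cite{JN}.
\item $|\int b\nabla u\cdot\nabla v|\le C\|b\|_{BMO}\|\nabla u\|_2\|\nabla v\|_2$
for every anti-symmetric $b\in BMO(\Rn)$ and $u,v\in C_c^\infty(\Rn)$. This is
the div-curl lemma \cite{CLMS} combined with $H^1$--$BMO$ duality.
\end{itemize}
By the last fact, $\int A\nabla u\cdot\nabla v$ extends to a bounded form
$\E[u,v]$ on $W^{1,2}(\Rn)$. Let $b^j$ be $b$ with its entries truncated at
$\pm j$, and put $A^j=a+b^j$. The $b^j$ are anti-symmetric and uniformly in
$BMO$, so by density
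\begin{equation}\label{trunc}
\E[u,v]=\lim_{j\to\infty}\int A^j\nabla u\cdot\nabla v .
\end{equation}
This also defines $\E[u,v]$ for $u,v\in W^{1,2}_{loc}(U)$ when one of them has
compact support in the open set $U$. A constant anti-symmetric matrix
contributes nothing to $\E$. When working in a given ball $B$, we therefore
subtract the mean of $b$ and assume
\begin{equation}\label{norm}
\fint_B|A|^{4n}\le C .
\end{equation}

\begin{defn}
A function $u\in W^{1,2}_{loc}(U)$ is a \emph{subsolution} in $U$ if
$\E[u,\phi]\le0$ for all nonnegative $\phi\in W^{1,2}$ with compact support in
$U$. It is a \emph{supersolution} if $-u$ is a subsolution, and a
\emph{solution} if it is both.
\end{defn}

By density it suffices to test with smooth $\phi$. Testing with $(u-\eps)^+$
gives the \emph{maximum principle}: a subsolution in a bounded open set, with
$\limsup u\le0$ at each boundary point, is nonpositive.

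Since $b^j\nabla u\cdot\nabla u=0$, formula \eqref{trunc} gives the chain rule
\begin{equation}\label{chain}
\E[\Psi(u),\phi]=\E[u,\Psi'(u)\phi]-\int\Psi''(u)\,\phi\,a\nabla u\cdot\nabla u .
\end{equation}
Here $\phi\in W^{1,2}$ is bounded with compact support, and $\Psi$ is smooth with
$\Psi',\Psi''$ bounded on an interval containing the values of $u$. We fix one
smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on
$[1,\infty)$. Then $0\le\Phi'\le1$ and $\Phi(s)\ge s-1$.

\section{Interior estimates}\label{int}

\begin{lem}\label{level}
Let $f\ge0$, $I(k)=\int(f-k)^+$ and $K,\tau>0$. If $I(0)\le K$ and
$I(k)\le Kk\,|\{f>k\}|^{1+\tau}$ for all $k\ge K$, then $f\le C(K,\tau)$.
\end{lem}

\begin{proof}
We have $-I'(k)=|\{f>k\}|$ a.e. So for $k\ge K$, as long as $I(k)>0$,
\[
-\big(I^{\tau/(1+\tau)}\big)'\ge\tfrac{\tau}{1+\tau}(Kk)^{-1/(1+\tau)} .
\]
The right side is not integrable at infinity, so $I$ vanishes at some
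$k\le C(K,\tau)$.
\end{proof}

\begin{lem}[local boundedness]\label{sup}
If $B$ has radius $r$ and $u$ is a subsolution in $2B$, then
\[
\sup_Bu^+\le C\Big(\fint_{2B}(u^+)^2\Big)^{1/2},\qquad
\|\nabla u^+\|_{L^2(B)}\le Cr^{n/2-1}\sup_{2B}u^+ .
\]
\end{lem}

\begin{proof}
Scale so that $B=B(0,1)$. Let $\eta=((3-2|x|)^+)^{2n}$, so that $\eta\ge1$ on $B$
and $|\nabla\eta|\le C\eta^{1-1/(2n)}$. For $k\ge0$ put $f=\eta u^+$,
$w=(f-k)^+$ and $E=\{f>k\}$. On $E$ we have $0\le w/\eta\le u$ and
\begin{align*}
A^j\nabla u\cdot\nabla(\eta w)
&=A^j(\nabla w-u\nabla\eta)\cdot\Big(\nabla w+\frac w\eta\nabla\eta\Big)\\
&\ge\frac\lambda2|\nabla w|^2-C|A|^2u^2|\nabla\eta|^2 .
\end{align*}
Testing with $\eta w$ therefore gives
\begin{equation}\label{energy}
\|\nabla w\|_2\le C\big\||A|\,u\nabla\eta\big\|_{L^2(E)} .
\end{equation}
The case $k=0$, with \eqref{norm}, yields the second assertion.

For the first, normalize $\|u^+\|_{L^2(2B)}=1$ and let $k>0$. On $E$ we have
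$1/\eta<u/k$, and so $u|\nabla\eta|\le C(u/k)^{1/(2n)}f$. By \eqref{norm}, the
function $|A|(u^+)^{1/(2n)}$ has norm at most $C$ in $L^{2n}(2B)$. With
$s=2n/(n-1)$, H\"older's inequality in \eqref{energy} gives
\[
\|\nabla w\|_2\le Ck^{-1/(2n)}\|f\|_{L^s(E)}
\le Ck^{-1/(2n)}\big(\|w\|_s+k|E|^{1/s}\big).
\]
Since $\|w\|_s\le C\|\nabla w\|_2$, the first term is absorbed once $k$ exceeds
a constant. For such $k$, Sobolev's inequality gives
\[
\int w\le C|E|^{1/2+1/n}\|\nabla w\|_2\le Ck|E|^{1+1/(2n)} .
\]
Hence $f\le C$ by Lemma \ref{level}.
\end{proof}

By the second estimate, locally uniform limits of solutions are solutions.

\begin{lem}[growth lemma]\label{growth}
Let $w\ge0$ be a supersolution in $4B$ with $|B\cap\{w\ge1\}|\ge\theta|B|$, where
$\theta>0$. Then $w\ge c(\theta)>0$ in $B$.
\end{lem}

\begin{proof}
Let $B=B(0,1)$ and $z=-\log(w+\eps)$. By \eqref{chain},
$\E[z,\phi]\le-\int\phi\,a\nabla z\cdot\nabla z$ for $\phi\ge0$. In particular
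$z$ is a subsolution. Take $\phi=\zeta^2$, where $\zeta\in C_c^\infty(4B)$ equals
$1$ on $2B$. Then
\[
\lambda\|\zeta\nabla z\|_2^2\le2\|\zeta\nabla z\|_2\,\big\||A|\nabla\zeta\big\|_2,
\]
so $\|\nabla z\|_{L^2(2B)}\le C$. Since $z^+=0$ where $w\ge1$, Poincar\'e's
inequality gives $\|z^+\|_{L^2(2B)}\le C(\theta)$. By Lemma \ref{sup},
$z\le C(\theta)$ in $B$. Let $\eps\to0$.
\end{proof}

\begin{cor}\label{spread}
There is a constant $\nu>0$ such that, if $w\ge0$ is a supersolution in $\Omega$,
$B(x,s)\subset\Omega$ and $Y\in\Omega$, then
\[
\inf_{B_Y}w\ge c\,l^{-\nu}\inf_{B(x,s)}w,\qquad
l=\frac{|x-Y|+\delta(Y)}{\min(s,\delta(Y))}.
\]
\end{cor}

\begin{proof}
Pass from $B(x,s/4)$ to $B_x$, at most doubling the radius at each step. Then
pass to $B_Y$ through the balls $B_{Y_i}$ of a chain from $x$ to $Y$. There are
at most $C(1+\log l)$ steps. Each ball covers a fixed proportion of the next, so
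by Lemma \ref{growth} each step loses at most a constant factor.
\end{proof}

\section{Estimates at the boundary}\label{bd}

\begin{defn}
Let $B$ be a ball and $\Delta=\bdy\cap B$. We say that $u\le k$ on $\Delta$ if
$\eta(u-k-\eps)^+\in W^{1,2}_0(\Omega\cap B)$ for all $\eps>0$ and
$\eta\in C_c^\infty(B)$. The infimum of such $k$ is $\sup_\Delta u$, and
$\osc_\Delta u=\sup_\Delta u+\sup_\Delta(-u)$. We say that $u$ \emph{vanishes} on
$\Delta$ if $\pm u\le0$ there.
\end{defn}

This covers boundary values taken in the Sobolev sense as well as those taken
continuously.

\begin{lem}\label{ext}
Let $u$ be a subsolution in $\Omega\cap B$ with
$\eta u^+\in W_0^{1,2}(\Omega\cap B)$ for all $\eta\in C_c^\infty(B)$. Then the
extension $w$ of $u^+$ by zero is a subsolution in $B$.
\end{lem}

\begin{proof}
Let $0\le\phi\in C_c^\infty(B)$ and $\psi=\Phi'(w)\phi$. Since
$0\le\psi\le C\phi w$, the function $\psi$ is a $W^{1,2}$ limit of functions
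$\varphi_i\in C_c^\infty(\Omega\cap B)$. The functions
$\psi_i=\min(\psi,\varphi_i^+)$ also converge to $\psi$, and they vanish where
$u\le0$. Hence $\E[w,\psi_i]=\E[u,\psi_i]\le0$. By \eqref{chain},
$\E[\Phi(w),\phi]\le\E[w,\psi]\le0$. The same argument applies to
$\eps\Phi(w/\eps)$, which tends to $w$ in $W^{1,2}_{loc}(B)$ as $\eps\to0$.
\end{proof}

\begin{lem}\label{decay}
Let $B=B(x,R)$ be any ball.

\textup{(a)} Let $u$ be a subsolution in $\Omega\cap B$ with $u\le0$ on
$\bdy\cap B$. If $\frac18B$ meets $\bdy$, then
$\sup_{\Omega\cap\frac14B}u^+\le(1-c)\sup_{\Omega\cap B}u^+$.

\textup{(b)} Let $u$ be a solution in $\Omega\cap B$ vanishing on the possibly
empty set $\bdy\cap B$, and extend it by zero. Then $u$ is continuous in $B$, and
for a constant $\sigma\in(0,1)$,
\[
\osc_{B(x,r)}u\le C(r/R)^\sigma\osc_Bu\qquad(0<r\le R).
\]
\end{lem}

\begin{proof}
(a) Extend $w=(u-\eps)^+$ by zero. We may assume $0<\sup_Bw<\infty$. By Lemma
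\ref{ext}, $1-w/\sup_Bw$ is a nonnegative supersolution in $B$. It equals $1$ on
$\frac14B\setminus\Omega$, which has measure at least $c|B|$. Apply Lemma
\ref{growth} and let $\eps\to0$.

(b) By Lemmas \ref{ext} and \ref{sup}, $u$ is locally bounded. So it suffices to
show $\osc_{\frac1{32}B}u\le(1-c)\osc_Bu$ and to apply this to smaller balls. If
$\frac18B$ meets $\bdy$, add the inequalities (a) for $u$ and $-u$. If $\frac18B$
lies outside $\Omega$, there is nothing to prove. If $\frac18B\subset\Omega$, an
affine change of $u$ makes its infimum and supremum on $\frac18B$ equal to $0$
and $2$. One of $u$ and $2-u$ is then at least $1$ on half of $\frac1{32}B$, and
Lemma \ref{growth} applies.
\end{proof}

\begin{thm}[boundary H\"older continuity]\label{holder}
Let $Q\in\bdy$, write $T_r=\Omega\cap B(Q,r)$, and let $u$ be a solution in $T_R$.
If $u\le k$ on $\Delta(Q,R)$, then
\begin{equation}\label{h1}
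\sup_{T_r}(u-k)^+\le C\Big(\frac rR\Big)^\sigma
\Big(\fint_{T_R}((u-k)^+)^2\Big)^{1/2}\qquad(0<r\le R/2).
\end{equation}
In particular, $\osc_{T_r}u\le C(r/R)^\sigma(\fint_{T_R}u^2)^{1/2}$ for these $r$
if $u$ vanishes on $\Delta(Q,R)$. For any bounded solution $u$,
\begin{equation}\label{h2}
\osc_{T_r}u\le C\Big(\frac rR\Big)^{\sigma/2}\sup_{T_R}|u|
+\osc_{\Delta(Q,\sqrt{rR})}u\qquad(0<r\le R).
\end{equation}
\end{thm}

\begin{proof}
For $r=R/2$, estimate \eqref{h1} follows from Lemmas \ref{ext} and \ref{sup}
applied to $u-k-\eps$. Lemma \ref{decay}(a) then gives it for smaller $r$, after
decreasing $\sigma$ if necessary.

For \eqref{h2}, let $s=\sqrt{rR}$ and $k_\pm=\sup_{\Delta(Q,s)}(\pm u)$. Clearly
$k_\pm\le\sup_{T_s}(\pm u)$, and \eqref{h1} with $r\to0$ gives
$k_\pm\ge\inf_{T_s}(\pm u)$. Thus $|k_\pm|\le\sup_{T_R}|u|$. If $r\le s/2$, add
the estimates \eqref{h1} for $\pm u$ in $T_s$. If $r>s/2$, then $r>R/4$ and
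\eqref{h2} is trivial.
\end{proof}

\begin{thm}\label{cont}
For each $f\in C(\bdy)$ there is a unique solution $Hf\in C(\overline\Omega)$ with
boundary values $f$. If $f$ is Lipschitz, then
$Hf\in W^{1,2}(\Omega)\cap C^{0,\sigma/2}(\overline\Omega)$.
\end{thm}

\begin{proof}
Uniqueness follows from the maximum principle. Suppose first that $f$ is
Lipschitz, extended to $\Rn$ with compact support. The Lax--Milgram theorem gives
$u\in f+W_0^{1,2}(\Omega)$ with $\E[u,\cdot]=0$ on $W_0^{1,2}(\Omega)$. We have
$\pm u\le\sup_{B(Q,R)}(\pm f)$ on $\Delta(Q,R)$, so $u(X)\to f(Q)$ as $X\to Q$, by
\eqref{h1}. Hence $\sup_\Omega|u|\le\sup_{\bdy}|f|$. Uniform approximation now
gives existence for all continuous data.

For Lipschitz $f$, the choice $R=2\sqrt r$ in \eqref{h1} gives
$|u(X)-f(Q)|\le C_f|X-Q|^{\sigma/2}$. This bounds $|u(X)-u(Y)|$ by
$C_f|X-Y|^{\sigma/2}$ when $|X-Y|\ge\delta(X)$. For the other pairs, combine it
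with Lemma \ref{decay}(b) in $B(X,\delta(X))$.
\end{proof}

In particular, every point of $\bdy$ is regular both for $L$ and for the
Laplacian. The next lemma contains Harnack's inequality and Carleson's estimate.

\begin{lem}\label{HC}
Let $B=B(P,r)$ be any ball and let $Y$ be adapted to $B$. Let $w\ge0$ be a
supersolution in $\Omega$ which is a solution in $\Omega\cap B$ and vanishes on
$\bdy\cap B$. Then
\[
\sup_{\Omega\cap\frac12B}w\le C\inf_{B_Y}w .
\]
\end{lem}

\begin{proof}
Extend $w$ by zero and put $d(x)=\frac34r-|x-P|$. With $\nu$ as in Corollary
\ref{spread}, let $x$ maximize $d^\nu w$ over the closure of $\frac34B$. We may
assume that the maximum is positive. On $B(x,d(x)/2)$ we have $w\le2^\nu w(x)$.
By Lemma \ref{decay}(b), $w\ge w(x)/2$ on $B(x,cd(x))$, and so this ball lies in
$\Omega$. Corollary \ref{spread} gives
\[
\inf_{B_Y}w\ge c\,(d(x)/r)^\nu w(x)\ge c\sup_{\frac12B}w.\qedhere
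\]
\end{proof}

Taking $B\subset\Omega$ gives \emph{Harnack's inequality}: a nonnegative solution
in $\Omega$ has comparable values at any two points adapted to the same ball.

\section{Averaged Green's functions}\label{green}

Let $\rho\ge0$ be bounded with compact support in $\Omega$. Let
$\G\rho\in W_0^{1,2}(\Omega)$ be the Lax--Milgram solution of
$\E[\G\rho,\phi]=\int\rho\phi$, $\phi\in W_0^{1,2}(\Omega)$. It tends to $0$ at
$\bdy$ by Lemma \ref{decay}(b), and it is nonnegative by the maximum principle.

\begin{lem}\label{pot}
\textup{(a)} If $\rho\le\one_B$ for a ball $B$ of radius $r$, then
$\G\rho\le Cr^2$.

\textup{(b)} If $W\ge0$ is a solution in $\Omega$ and $\G\rho\le W$ on
$\{\rho>0\}$, then $\G\rho\le W$ in $\Omega$.
\end{lem}

\begin{proof}
(a) Scale so that $r=1$. For $k\ge0$ put $w=(\G\rho-k)^+$, $E=B\cap\{w>0\}$ and
$I(k)=\int_Bw$. Then
\[
\lambda\|\nabla w\|_2^2\le I(k)\le C|E|^{1/2+1/n}\|\nabla w\|_2 ,
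\]
so $I(k)\le C|E|^{1+2/n}$. By Lemma \ref{level}, $I(k)=0$ for some $k\le C$, and
then $w=0$.

(b) The function $\psi=(\G\rho-W-\eps)^+$ has compact support in $\Omega$, and
$\lambda\|\nabla\psi\|_2^2\le\E[\G\rho-W,\psi]=\int\rho\psi=0$.
\end{proof}

Let $\G^*$ be the corresponding operator for $L^*$, and set
\[
h_Y=\G\big(\delta(Y)^{-2}\one_{B_Y}\big),\qquad
g_X=\G^*\big(|B_X|^{-1}\one_{B_X}\big).
\]
Then $h_Y\le C$ and $g_X\le C\delta(X)^{2-n}$, and
\begin{equation}\label{dual}
\E[\phi,g_X]=\fint_{B_X}\phi\quad\big(\phi\in W_0^{1,2}(\Omega)\big),\qquad
\fint_{B_X}\G\rho=\int\rho\,g_X .
\end{equation}

\begin{lem}\label{upper}
For every solution $W\ge0$ in $\Omega$ and all $X,Y\in\Omega$,
\[
W(Y)\,h_Y\le CW,\qquad W(Y)\,\delta(Y)^{n-2}\sup_{B_Y}g_X\le CW(X).
\]
\end{lem}

\begin{proof}
The first inequality holds on $B_Y$ by Harnack's inequality, and so everywhere by
Lemma \ref{pot}(b). Averaging it over $B_X$ and using \eqref{dual} gives the
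second with $\inf$ in place of $\sup$. If $2B_Y$ misses $B_X$, Lemma \ref{HC} for
$L^*$ finishes the proof. Otherwise $\delta(X)\approx\delta(Y)$ and
$W(X)\approx W(Y)$, and we use $g_X\le C\delta(X)^{2-n}$.
\end{proof}

\section{Elliptic measure}\label{meas}

By Theorem \ref{cont} and the maximum principle, there are probability measures
$\omega^X$ on $\bdy$ with $Hf(X)=\int f\,d\omega^X$. Fix $X_0\in\Omega$ and write
$\omega=\omega^{X_0}$. From now on constants may also depend on
$\diam\Omega/\delta(X_0)$.

By Harnack's inequality, $\omega^X\approx\omega$ locally uniformly in $X$.
Approximating $f\in L^1(d\omega)$ by continuous functions therefore shows that
$Hf(X):=\int f\,d\omega^X$ is a solution. If $f$ is bounded and is zero near $Q$,
comparison with continuous data shows that $Hf\to0$ at $Q$. Lemma \ref{decay}(a)
applied to $1-H\one_{\Delta(Q,r)}$, followed by Harnack's inequality, gives
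\begin{equation}\label{nondeg}
\omega^Y(\Delta(Q,r))\ge c\quad\text{if $|Y-Q|<r/4$, or if $Y$ is adapted to }
\Delta(Q,r).
\end{equation}

\begin{lem}\label{lower}
If $Y$ is adapted to $\Delta=\Delta(Q,r)$ and $r\le\kappa\delta(X)$, then
$\omega^X(\Delta)\le Cr^{n-2}\inf_{B_Y}g_X$.
\end{lem}

\begin{proof}
Cover $\Delta$ by boundedly many balls $B$ of radius $r/(16\kappa)$ centered on
$\Delta$. For each of them $8B$ misses $B_X$, so $g_X$ extended by zero is a
subsolution for $L^*$ in $8B$. Choose $\phi\in C_c^\infty(2B)$ with
$\phi\ge\one_B$ and $|\nabla\phi|\le C/r$. Since $H\phi-\phi\in W_0^{1,2}(\Omega)$
and $\E[H\phi,g_X]=0$, formula \eqref{dual} gives
$\fint_{B_X}H\phi=-\E[\phi,g_X]$. Using in turn Harnack's inequality,
\eqref{norm}, Lemma \ref{sup} and Lemma \ref{HC},
\begin{align*}
\omega^X(\bdy\cap B)\le C|\E[\phi,g_X]|&\le Cr^{n/2-1}\|\nabla g_X\|_{L^2(2B)}\\
&\le Cr^{n-2}\sup_{4B}g_X\le Cr^{n-2}\inf_{B_Y}g_X.\qedhere
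\end{align*}
\end{proof}

\begin{cor}\label{pole}
The measure $\omega$ is doubling. If $Y$ is adapted to $\Delta=\Delta(Q,r)$, then
for Borel sets $E$,
\begin{align}
\omega^Y(E)&\le C\,\omega(E)/\omega(\Delta)&&(E\subset\bdy),\label{p1}\\
\omega^Y(E)&\ge c\,\omega(E)/\omega(\Delta)&&(E\subset\Delta).\label{p2}
\end{align}
\end{cor}

\begin{proof}
Let $W=H\one_E$. Lemmas \ref{upper} and \ref{lower} with $X=X_0$ give
$W(Y)\omega(\Delta)\le CW(X_0)$, which is \eqref{p1}. Taking $E=\Delta(Q,r/2)$ and
$Y=A_r(Q)$ gives doubling, by \eqref{nondeg}.

Now let $E\subset\Delta$. If $|X_0-Q|\le2r$, then $X_0$ is adapted to $\Delta$,
and \eqref{p2} follows from Harnack's inequality and \eqref{nondeg}. Otherwise
take $Z\in\Omega$ with $|Z-Q|=2r$. Lemma \ref{HC} in $B(Z,r)$ and \eqref{nondeg}
give
\[
W(Z)\le CW(Y)\,\omega^Z(\Delta(Q,16r)).
\]
By the maximum principle this holds for all $Z\in\Omega$ with $|Z-Q|>2r$. Put
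$Z=X_0$ and use doubling.
\end{proof}

\section{The Dirichlet problem with data in $L^p$}\label{dir}

\begin{defn}
For $\alpha>0$ and $Q\in\bdy$ let
\[
\Gamma_\alpha(Q)=\{Y\in\Omega:|Y-Q|<(1+\alpha)\delta(Y)\},\qquad
N_\alpha u(Q)=\sup_{\Gamma_\alpha(Q)}|u|.
\]
In $N^h_\alpha u$ the supremum is restricted to $\delta(Y)\le h$. An empty
supremum is $0$. We say that $u\to f$ \emph{non-tangentially} at $Q$ if
$N^h_\alpha(u-f(Q))(Q)\to0$ as $h\to0$.
\end{defn}

All apertures below are arbitrary, so the theorems hold equally for closed cones.
The \emph{shadow} $\Sigma_Y=\{Q:Y\in\Gamma_\alpha(Q)\}$ contains the surface ball
of radius $\alpha\delta(Y)$ about a boundary point nearest to $Y$. By
\eqref{nondeg} there is $c_0=c_0(\alpha)>0$ such that
\begin{equation}\label{shadow}
\omega^Y(\Sigma_Y)\ge2c_0\qquad(Y\in\Omega).
\end{equation}
Write $M_\omega f(Q)=\sup_{r>0}\fint_{\Delta(Q,r)}|f|\,d\omega$.

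\begin{lem}\label{max}
For $f\in L^1(d\omega)$ we have $N_\alpha(Hf)\le CM_\omega f$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $f$ is nonnegative and bounded. Let
$Y\in\Gamma_\alpha(Q)$, $r=|Y-Q|$ and $\Delta_j=\Delta(Q,2^jr)$. By \eqref{p1},
$H(f\one_{\Delta_3})(Y)\le CM_\omega f(Q)$. For $j\ge4$ let
$u_j=H(f\one_{\Delta_j\setminus\Delta_{j-1}})$. It vanishes on $\Delta_{j-1}$, and
it is zero unless $2^jr\le2\diam\Omega$. By Lemma \ref{decay}(b), Lemma \ref{HC}
and \eqref{p1},
\[
u_j(Y)\le C2^{-j\sigma}\sup_{\Omega\cap B(Q,2^{j-2}r)}u_j
\le C2^{-j\sigma}u_j(A_{2^jr}(Q))\le C2^{-j\sigma}M_\omega f(Q).
\]
Sum over $j$.
\end{proof}

\begin{thm}\label{Lp}
Let $\alpha>0$, $1<p\le\infty$ and $f\in L^p(d\omega)$. Then $u=Hf$ is the unique
solution with $N_\alpha u\in L^p(d\omega)$ that tends to $f$ non-tangentially
$\omega$-a.e. It satisfies
$\|N_\alpha u\|_{L^p(d\omega)}\le C\|f\|_{L^p(d\omega)}$.
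\end{thm}

\begin{proof}
\textbf{Existence.} The norm bound follows from Lemma \ref{max} and the maximal
theorem. For every $\phi\in C(\bdy)$,
\[
\lim_{h\to0}N_\alpha^h(Hf-f(Q))(Q)\le CM_\omega(f-\phi)(Q)+|f-\phi|(Q).
\]
Let $\phi\to f$ in $L^1(d\omega)$. By the weak type $(1,1)$ inequality, the left
side is zero a.e.

\textbf{Uniqueness.} Let $w$ be the difference of two such solutions. If
$\delta(Y)=h$, then $N_\alpha^hw\ge|w(Y)|$ on $\Sigma_Y$, so \eqref{shadow} gives
\[
2c_0|w(Y)|\le\int N_\alpha^hw\,d\omega^Y .
\]
The right side is a solution in $Y$. By the maximum principle, the inequality
holds whenever $\delta(Y)>h$. Fix $Y$ and let $h\to0$. Dominated convergence gives
$w(Y)=0$.
\end{proof}

\section{Square function estimates}\label{sq}

\begin{defn}
The square function of $u$ is
\[
S_\alpha u(Q)=\Big(\int_{\Gamma_\alpha(Q)}|\nabla u|^2\delta^{2-n}\,dY\Big)^{1/2}.
\]
A finite positive measure $\mu$ on $\bdy$ is in $A_\infty(\omega)$ if there are
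$C,\theta>0$ such that, for all surface balls $\Delta$ and Borel sets
$E\subset\Delta$,
\begin{equation}\label{Ainf}
\frac{\mu(E)}{\mu(\Delta)}\le C\Big(\frac{\omega(E)}{\omega(\Delta)}\Big)^\theta,
\qquad
\frac{\omega(E)}{\omega(\Delta)}\le C\Big(\frac{\mu(E)}{\mu(\Delta)}\Big)^\theta .
\end{equation}
\end{defn}

Fix a solution $u$ in $\Omega$ and apertures $\alpha>0$ and $\beta\ge M$, so that
$A_r(Q)\in\Gamma_\beta(Q)$. As in \cite{Le}, we soften the edge of the cone:
\[
\widetilde Su(Q)^2=\int_\Omega\chi_Q|\nabla u|^2\delta^{2-n}\,dY,\qquad
\chi_Q(Y)=\Big(2+\beta-\frac{|Y-Q|}{\delta(Y)}\Big)^+ .
\]
Then $S_\beta u\le\widetilde Su$, and $\chi_Q=0$ outside $\Gamma_{\beta+1}(Q)$.
Let $(\T,\R)$ be one of the pairs
\[
(\widetilde Su,\,N_\alpha u),\qquad(N_\beta u,\,S_\alpha u),
\]
where for the second pair we assume $u(X_0)=0$. In both cases $\T$ is lower
semicontinuous. The key estimate is the following.

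\begin{lem}\label{good}
Let $t>0$ and let $\gamma>0$ be smaller than a suitable constant. Put
$O=\{\R>\gamma t\}$ and $E=\{M_\omega\one_O>\gamma\}$. Let $\Delta=\Delta(P,r)$,
where either $r=2\diam\Omega$, or $\T(P')\le t$ for some $P'\in\bdy$ with
$|P'-P|=r$. Then the set $G=\{Q\in\Delta\setminus E:\T(Q)>2t\}$ satisfies
\[
\omega(G)\le C\gamma\,\omega(\Delta),
\]
with $C$ independent of $\gamma$ and $t$.
\end{lem}

We first deduce the theorem from it.

\begin{thm}\label{SN}
Let $\mu\in A_\infty(\omega)$, $0<p<\infty$ and $\alpha,\beta>0$. Every solution
$u$ in $\Omega$ satisfies
\[
\|S_\beta u\|_{L^p(d\mu)}\le C\|N_\alpha u\|_{L^p(d\mu)}.
\]
If $u(X_0)=0$, then also $\|N_\beta u\|_{L^p(d\mu)}\le C\|S_\alpha u\|_{L^p(d\mu)}$.
\end{thm}

\begin{proof}
We may assume $\beta\ge M$. If the open set $\{\T>t\}$ is all of $\bdy$, it is a
surface ball of radius $2\diam\Omega$. Otherwise, by Besicovitch's theorem, it is
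a union with bounded overlap of balls $\Delta(P,\dist(P,\{\T\le t\}))$. Apply
Lemma \ref{good} and the first inequality of \eqref{Ainf} in each ball. By the
second inequality, $E\subset\{M_\mu\one_O>c\gamma^{1/\theta}\}$, and so
$\mu(E)\le C_\gamma\mu(O)$. Altogether,
\[
\mu\{\T>2t\}\le C\gamma^\theta\mu\{\T>t\}+C_\gamma\,\mu\{\R>\gamma t\}.
\]
Fix $\gamma$ with $C\gamma^\theta\le2^{-p-1}$. The finite quantity
$J(k)=\int_0^kpt^{p-1}\mu\{\T>t\}\,dt$ then satisfies
\[
2^{-p}J(k)\le2^{-p}J(2k)\le2^{-p-1}J(k)+C\|\R\|_{L^p(d\mu)}^p .
\]
Absorb the first term on the right and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{good}]
Assume $G\ne\emptyset$. Multiplying $u$ by a constant, we arrange that
$t=1/\gamma$, so that $O=\{\R>1\}$. Put $v=H\one_O$ and $D=\{v<c_0\}$. By
\eqref{shadow},
\begin{equation}\label{D}
\omega^Z(\Sigma_Z\setminus O)\ge c_0\qquad(Z\in D).
\end{equation}
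Call $Y$ \emph{good} if it is adapted to some ball centered at a point $Q\in G$.
Here $\kappa$ is a constant, independent of $\gamma$ and large enough for the uses
below. A good point lies in $\Gamma_{\kappa^2}(Q)$. By Lemma \ref{max} and
Harnack's inequality, for small $\gamma$,
\begin{equation}\label{small}
v\le C\gamma<c_0/2\quad\text{on $2B_Y$ for every good $Y$.}
\end{equation}

\smallskip
\noindent\textbf{The pair $(\widetilde Su,N_\alpha u)$.}
By \eqref{D}, each point of $D$ lies in a cone with vertex outside $O$. Thus
$|u|\le1$ in $D$.

\underline{Step 1.} We discard the scales above $r$, which occur only if $P'$ is
given. Let $Q\in G$. Each layer $\Gamma_{\beta+1}(Q)\cap\{s\le\delta<2s\}$ is
covered by boundedly many balls $B_Y$ with $Y$ good. By \eqref{small} and Lemma
\ref{sup}, the integral of $|\nabla u|^2\delta^{2-n}$ over the layer is at most
$C$. Since $\chi_Q\le\chi_{P'}+2r/\delta$, summing over $s=2^jr$, $j\ge0$, gives
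\[
\int_{\{\delta\ge r\}}\chi_Q|\nabla u|^2\delta^{2-n}\le t^2+C\le3t^2 .
\]
So the integral over $\{\delta<r\}$ exceeds $t^2$. The points contributing to it
lie in
\[
U=\{v<c_0/2\}\cap B(P,(3+\beta)r).
\]
Lemma \ref{lower} gives
$\int\chi_Q(Y)\,d\omega(Q)\le C\delta(Y)^{n-2}g_{X_0}(Y)$ for a.e.\ $Y$.
Integrating over $Q\in G$, we obtain
\begin{equation}\label{cheb}
t^2\omega(G)\le C\int_U|\nabla u|^2g_{X_0}.
\end{equation}

\underline{Step 2.} We bound the last integral. Let $\rho$ be bounded with compact
support in $\Omega$ and $0\le\rho\le2\,\one_U\,a\nabla u\cdot\nabla u$. Put
$z=\G\rho$ and $m=\sup z<\infty$. By \eqref{chain}, the function
\[
z+u^2-1-mv/c_0
\]
is a subsolution. Its upper limit from within $D$ is nonpositive on $\partial D$,
because $z\to0$ at $\bdy$ and $v=c_0$ on $\Omega\cap\partial D$. By the maximum
principle, $z\le1+m/2$ on $U$. Lemma \ref{pot}(b) extends this bound to $\Omega$,
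so $m\le2$.

By \eqref{nondeg} we now have $z\le CH\one_{\Delta(P,4(3+\beta)r)}$ on $U$, and
therefore in $\Omega$, again by Lemma \ref{pot}(b). By \eqref{dual}, Harnack's
inequality and doubling,
\[
\int\rho\,g_{X_0}=\fint_{B_{X_0}}z\le C\omega(\Delta).
\]
Let $\rho$ increase to $2\,\one_U\,a\nabla u\cdot\nabla u$. Then \eqref{cheb} gives
$\omega(G)\le C\gamma^2\omega(\Delta)$.

\smallskip
\noindent\textbf{The pair $(N_\beta u,S_\alpha u)$.}
For every $X\in\Omega$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_\Omega|\nabla u(Z)|^2\delta(Z)^{2-n}\omega^X(\Sigma_Z\setminus O)\,dZ
=\int_{\bdy\setminus O}(S_\alpha u)^2\,d\omega^X\le1 .
\end{equation}
Apply Lemma \ref{upper} to $W=H\one_{\Sigma_Z\setminus O}$. With \eqref{D}, it
shows that $g_X(Z)\le C\delta(Z)^{2-n}\omega^X(\Sigma_Z\setminus O)$ for a.e.\
$Z\in D$. Hence
\begin{equation}\label{en}
\int_D|\nabla u|^2g_X\le C .
\end{equation}
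If $Y$ is good, then $\omega^Y(\Sigma_Z\setminus O)\ge c$ for $Z\in2B_Y$, by
\eqref{D}, \eqref{small} and Harnack's inequality. So \eqref{fub} gives
$\int_{2B_Y}|\nabla u|^2\le C\delta(Y)^{n-2}$. By Poincar\'e's inequality and
Lemma \ref{sup}, $\osc_{B_Y}u\le C$.

Two points adapted to the same ball are joined by a chain of bounded length, whose
points are also adapted to that ball. Therefore
\begin{equation}\label{osc}
|u(Y)-u(Y')|\le C\quad\text{if $Y,Y'$ are adapted to one ball centered on $G$.}
\end{equation}

\underline{Step 1.} We select points where $u$ is large. If $P'$ is given, let
$X=A_r(P')$; otherwise let $X=X_0$. In both cases $|u(X)|\le t$, and $X$ is good
and adapted to $\Delta(P,2r)$.

For $Q\in G$ choose $Y_Q\in\Gamma_\beta(Q)$ with $|u(Y_Q)|>2t$. We claim that
$s=\delta(Y_Q)<r$. Otherwise $P'$ is given, and both $Y_Q$ and
$A_s(P')\in\Gamma_\beta(P')$ are adapted to $B(Q,s)$. Then \eqref{osc} gives
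$2t<t+C$, which is false for small $\gamma$.

By Vitali's lemma and doubling, there are finitely many $Q_j\in G$, with
$Y_j=Y_{Q_j}$, such that the balls
$\Delta_j=\Delta(Q_j,\delta(Y_j))\subset\Delta(P,2r)$ are disjoint and
$\omega(G)\le C\sum\omega(\Delta_j)$. By \eqref{osc}, $|u-u(X)|\ge t/2$ on each
$B_{Y_j}$.

Lemma \ref{upper} and \eqref{nondeg} give $h_{Y_j}\le CH\one_{\Delta_j}$. Since the
$\Delta_j$ are disjoint, the function $h=c\sum h_{Y_j}$ satisfies $h\le1$ for a
suitable constant $c$. By \eqref{p2}, Lemma \ref{lower} and \eqref{dual},
\begin{equation}\label{hit}
\frac{\omega(G)}{\omega(\Delta)}\le C\sum_j\omega^X(\Delta_j)
\le C\sum_j\delta(Y_j)^{-2}\int_{B_{Y_j}}g_X\le C\fint_{B_X}h .
\end{equation}

\underline{Step 2.} We bound the last average. Let
\[
F=\frac{t^2}4\Big(h-\frac v{c_0}\Big)-(u-u(X))^2-1 .
\]
Since $h\le1$, we have $F<0$ outside $D$ and on every $B_{Y_j}$. Since $h\to0$ at
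$\bdy$, also $F<0$ near $\bdy$. So $\Phi(F)$ and $\psi=\Phi'(F)g_X$ are bounded
$W^{1,2}$ functions with compact support in $\Omega$, and $0\le\psi\le\one_Dg_X$.

We have $\E[v,\psi]=0$, and $\E[h,\psi]=0$ because $\psi$ vanishes on every
$B_{Y_j}$. Using \eqref{dual}, then \eqref{chain} twice, and finally \eqref{en},
\[
\fint_{B_X}(F-1)\le\fint_{B_X}\Phi(F)=\E[\Phi(F),g_X]\le\E[F,\psi]
=2\int\psi\,a\nabla u\cdot\nabla u\le C .
\]
On $B_X$ we have $v\le C\gamma$ and $|u-u(X)|\le C$. Therefore
$\fint_{B_X}h\le C\gamma+Ct^{-2}\le C\gamma$, and \eqref{hit} completes the proof.
\end{proof}

\end{document}
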